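\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{theorem}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\D}{\Delta}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lrq}{\mathbb{L}^r_q}
\newcommand{\Lr}{\mathbb{L}^r}
\newcommand{\Nrq}{\mathcal{N}^r_q}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bma}{\mathbf{m}^{\ba}}
\newcommand{\bmb}{\mathbf{m}^{\bb}}
\newcommand{\bmc}{\mathbf{m}^{\bc}}
\newcommand{\sfk}{\mathsf{k}}
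\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Powers of square-free monomial ideals and the chain criterion]
{Resolving powers of square-free monomial ideals by the chain criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega and Spiroff proved
that if $I$ is minimally generated by $q$ square-free monomials, then $I^r$
has a free resolution supported on a simplicial complex $\Lrq$ determined by
$r$ and $q$, and another supported on a subcomplex $\Lr(I)$ with one vertex
for each minimal generator. We give a short proof of both statements by
observing that every missing edge of $\Lrq$ satisfies a strict form of
Buchberger's chain criterion. The argument needs no information about which
products are minimal generators of $I^r$. It shows more generally that
\emph{every} induced subcomplex of $\Lrq$ whose labels generate $I^r$
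supports a free resolution of $I^r$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The syzygies of a monomial ideal can be described by the faces of a
simplicial complex. Taylor~\cite{T} obtained a free resolution from the full
simplex on the generators, and Bayer, Peeva and Sturmfels~\cite{BPS}
characterized the subcomplexes of this simplex that still give a resolution.
For a power of an ideal, many faces can be discarded in advance. Cooper,
El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega and Spiroff made this precise
for squares in~\cite{L2} and for all powers in~\cite{Lr}. Given an ideal $I$
minimally generated by square-free monomials $m_1,\dots,m_q$, they define a
complex $\Lrq$ with a vertex for each product of $r$ of the $m_i$, and an
induced subcomplex $\Lr(I)$ with a vertex for each minimal generator of
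$I^r$. Their main theorem~\cite[Theorem~5.9]{Lr} says that both complexes
support free resolutions of $I^r$.

The proof in~\cite{Lr} uses the theory of quasi-trees to reduce the theorem
to the connectedness of certain induced subcomplexes. The difficulty then
lies with $\Lr(I)$: a product that would serve to connect two vertices may be
a redundant generator, in which case its vertex has been deleted. To get
around this, the authors find products ${m_i}^{r-1}m_j$ that are never
deleted~\cite[Proposition~5.6]{Lr}, restrict the divisibilities among
products~\cite[Lemma~5.7]{Lr}, and impose a rule for choosing between equal
products~\cite[Definition~5.1]{Lr}. This suggests the following question.

\begin{question}
Is there a reason for $\Lrq$ to support a resolution of $I^r$ that is
unaffected by the deletion of redundant generators?
\end{question}

The answer is visible in a small case. Let
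$I=(m_1,m_2,m_3)=(xy,yz,zt)$ and $r=2$. The vertices labeled
${m_1}^2=x^2y^2$ and $m_2m_3=yz^2t$ are not adjacent in $\LL^2_3$, and the
least common multiple of their labels is $x^2y^2z^2t$. Trading one factor
$m_1$ of ${m_1}^2$ for $m_2$ gives $w=xy^2z\in I^2$, and
\[
\lcm({m_1}^2,w)=x^2y^2z \qand \lcm(w,m_2m_3)=xy^2z^2t
\]
are both \emph{proper} divisors of $x^2y^2z^2t$. Every divisor of $w$
inherits this property. It therefore does not matter whether $w$ belongs to
the chosen generating set of $I^2$, since some divisor of $w$ does.

Lemma~\ref{l:exchange} shows that a single trade of this kind works for
every missing edge of $\Lrq$. Connectedness follows by induction on the
least common multiple, and we obtain Theorem~\ref{t:main}: any induced
subcomplex of $\Lrq$ whose labels generate $I^r$ supports a free resolution
of $I^r$. This includes both parts of~\cite[Theorem~5.9]{Lr}, and it shows
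that the rule for choosing between equal products can be dropped.

Several of the ingredients are known. The idea of reducing acyclicity to
connectedness comes from Faridi~\cite{F14}, and was extended to quasi-trees
in~\cite[Theorem~3.6]{Lr}; we verify it directly for the one complex we need.
The trade of $m_i$ for $m_j$, with the estimate of exponents showing that the
result divides the least common multiple, appears
in~\cite[Lemma~5.7(ii)]{Lr} and in the proof of~\cite[Theorem~5.9]{Lr}.
Discarding a pair of monomials in favor of two pairs with smaller least
common multiples is the chain criterion from the theory of Gr\"obner bases,
due to Buchberger~\cite{B}; see also Gebauer and M\"oller~\cite{GM}. Olteanu
and Welker~\cite{OW} use a related divisibility condition to construct
resolutions. Our contribution is the observation that the criterion holds,
with both divisibilities proper, for all missing edges of $\Lrq$, and that
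this makes any analysis of the generators of $I^r$ unnecessary.

Subsequent work on powers has concentrated on smaller resolutions in special
cases. Complexes that give sharp bounds on the Betti numbers of $I^r$ are
known for $q\le 4$ or $r\le 2$~\cite{EFSS} and for $r=3$~\cite{CDFHMS}, and
squares of monomial ideals that need not be square-free are treated
in~\cite{CFM}. Apart from the original, we know of no earlier proof
of~\cite[Theorem~5.9]{Lr} in its full generality.

Section~\ref{s:background} recalls the Bayer--Peeva--Sturmfels criterion,
with its proof. Section~\ref{s:Lrq} defines $\Lrq$ and describes its
connected induced subcomplexes and its missing edges. Section~\ref{s:main}
contains the exchange lemma and the main theorem. No result of~\cite{Lr} is
used in the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolutions supported on simplicial complexes}\label{s:background}
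%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $\sfk$ is a field and $S=\sfk[x_1,\dots,x_n]$. If $\D$ is a
finite simplicial complex and $W$ is a set of its vertices, the
{\bf induced subcomplex} on $W$ consists of the faces of $\D$ contained
in $W$.

Suppose the vertices of $\D$ are ordered, and are labeled by monomials that
generate an ideal $J$ of $S$. Repeated and redundant labels are allowed.
Write $M_\sigma$ for the least common multiple of the labels in a face
$\sigma$. Let $\mathbb F_\D$ be the complex of free $S$-modules that has, for
each nonempty face $\sigma=\{v_0<\dots<v_t\}$, a basis element $e_\sigma$ of
homological degree $t$ and multidegree $M_\sigma$, with
\[
\partial(e_\sigma)=\sum_{p=0}^{t}(-1)^p\,
\frac{M_\sigma}{M_{\sigma\setminus\{v_p\}}}\,e_{\sigma\setminus\{v_p\}}
\qquad (t\ge 1).
\]
Sending each vertex to its label gives an augmentation $\mathbb F_\D\to J$.
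The complex $\D$ {\bf supports a free resolution} of $J$ if
$\mathbb F_\D\to J\to 0$ is exact.

\begin{proposition}[{\bf The Bayer--Peeva--Sturmfels criterion}~\cite{BPS}]
\label{p:BPS}
Suppose that for every monomial $M\in J$ the induced subcomplex of $\D$ on
the vertices whose labels divide $M$ is acyclic over $\sfk$. Then $\D$
supports a free resolution of $J$.
\end{proposition}

\begin{proof}
In multidegree $M$, the complex $\mathbb F_\D$ has the $\sfk$-basis
$\{(M/M_\sigma)e_\sigma : M_\sigma\mid M\}$. So this component of
$\mathbb F_\D\to J\to 0$ is zero if $M\notin J$, and is the augmented chain
complex of the stated subcomplex if $M\in J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex $\Lrq$ and its missing edges}\label{s:Lrq}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we recall the complex $\Lrq$ and prove the two facts about
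it that we need. Neither involves an ideal.

\begin{notation}
Fix integers $r,q\ge 1$. Put $s=\lceil r/2\rceil$, $[q]=\{1,\dots,q\}$ and
\[
\Nrq=\{\ba=(a_1,\dots,a_q)\in\mathbb Z_{\ge0}^q : a_1+\dots+a_q=r\}.
\]
The unit vectors of $\mathbb Z^q$ are written $\be_1,\dots,\be_q$. We call
$r\be_1,\dots,r\be_q$ the {\bf corners} of $\Nrq$.
\end{notation}

\begin{definition}[{\bf The complex $\Lrq$} {\cite[Definition~4.2]{Lr}}]
For $i\in[q]$ let
\begin{align*}
F_i&=\{\ba\in\Nrq : a_i\le\max\{r-1,s\}\text{ and }a_j\le s
        \text{ for all } j\ne i\},\\
G_i&=\{\ba\in\Nrq : a_i\ge r-1\}.
\end{align*}
A subset of $\Nrq$ is a face of $\Lrq$ if it is contained in some $F_i$ or
some $G_i$. The {\bf base} of $\Lrq$ is
$B=\{\ba\in\Nrq : a_j\le s\text{ for all }j\}$. For $W\subseteq\Nrq$ we write
$\LL_W$ for the induced subcomplex of $\Lrq$ on $W$.
\end{definition}

\begin{remark}\label{r:facts}
If $r=1$, then $G_1=\Nrq$ and $\Lrq$ is a simplex. If $r\ge2$, then
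$1\le s\le r-1$, and the following can be read from the definition.
\begin{enumerate}
\item[(a)] Every face containing $r\be_i$ lies in $G_i$, and
  $G_i\setminus\{r\be_i\}\subseteq F_i$.
\item[(b)] Each $F_i$ contains $B$, and $F_i\cap F_j=B$ for $i\ne j$.
\item[(c)] A vertex that is not a corner lies in some $F_i$, because at most
  one of its coordinates exceeds $s$.
\end{enumerate}
\end{remark}

\begin{proposition}[{\bf Connected induced subcomplexes are contractible}]
\label{p:contractible}
If $W\subseteq\Nrq$ is nonempty and $\LL_W$ is connected, then $\LL_W$ is
contractible.
\end{proposition}

\begin{proof}
We use induction on $|W|$, and may assume $r\ge2$ and $|W|\ge2$.

Suppose $W$ contains a corner $r\be_i$. By Remark~\ref{r:facts}(a), the only
maximal face of $\LL_W$ containing it is $G_i\cap W$, and by connectedness
this simplex has another vertex. Pushing the simplex onto its face opposite
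$r\be_i$ is a deformation retraction of $\LL_W$ onto
$\LL_{W\setminus\{r\be_i\}}$. The latter is therefore connected, and is
contractible by induction.

If $W$ contains no corner, then by Remark~\ref{r:facts}(a) the complex
$\LL_W$ is the union of the simplices $F_i\cap W$. By
Remark~\ref{r:facts}(b), these either all share a vertex or are pairwise
disjoint. In the first case $\LL_W$ is a cone. In the second, being
connected, it is a single simplex.
\end{proof}

A {\bf missing edge} of $\Lrq$ is a pair of vertices that is not a face.

\begin{lemma}[{\bf The missing edges of $\Lrq$}]\label{l:missing}
Let $\{\ba,\bb\}$ be a missing edge of $\Lrq$. After possibly interchanging
$\ba$ and $\bb$, there are $i\ne j$ in $[q]$ such that either
\begin{enumerate}
\item[(i)] $a_i+b_j\ge r+2$, or
\item[(ii)] $\ba=r\be_i$, \ $b_i\le r-2$ \ and \ $b_j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Lrq$ is not a simplex, $r\ge2$. If one of the two vertices is a corner,
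say $\ba=r\be_i$, then $\bb\notin G_i$, and (ii) holds for some $j\neq i$.
Otherwise $\ba\in F_i$ and $\bb\in F_j$ for some $i$ and $j$, by
Remark~\ref{r:facts}(c). No $F_k$ contains both vertices, so $i\ne j$ and
neither vertex is in $B$. Hence $a_i,b_j\ge s+1$, which gives~(i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subcomplexes of $\Lrq$ that resolve $I^r$}\label{s:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $I$ is an ideal of $S$ minimally generated by square-free
monomials $m_1,\dots,m_q$, and each vertex $\ba$ of $\Lrq$ carries the label
\[
\bma={m_1}^{a_1}\cdots{m_q}^{a_q}.
\]
These labels generate $I^r$, though in general not minimally.

\begin{definition}[{\bf The complex $\Lr(I)$} {\cite[Definition~5.1]{Lr}}]
\label{d:LrI}
For each minimal monomial generator of $I^r$, choose one vertex of $\Lrq$
with that label, taking it in $B$ whenever possible. The induced subcomplex
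of $\Lrq$ on the chosen vertices is denoted $\Lr(I)$.
\end{definition}

The next lemma is the only place where we use that the $m_i$ are square-free
and do not divide one another.

\begin{lemma}[{\bf Exchange lemma}]\label{l:exchange}
Let $\{\ba,\bb\}$ be a missing edge of $\Lrq$, and put
$\ell=\lcm(\bma,\bmb)$. There is a monomial $w\in I^r$ such that
$\lcm(\bma,w)$ and $\lcm(w,\bmb)$ are both proper divisors of $\ell$.
\end{lemma}

\begin{proof}
The statement is symmetric in $\ba$ and $\bb$, so we may take $i$ and $j$ as
in Lemma~\ref{l:missing}. In both cases $d=a_i+b_j-r$ is positive, and in
particular $a_i\ge1$. Set
\[
u=\frac{m_i}{\gcd(m_i,m_j)},\qquad
v=\frac{m_j}{\gcd(m_i,m_j)},\qquad
w=\mathbf m^{\ba-\be_i+\be_j}=\frac{\bma v}{u}\in I^r.
\]
The monomials $u$ and $v$ are square-free, coprime and different from $1$.

A variable dividing $v$ divides $m_j$ but not $m_i$. Its exponent is thus at
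least $b_j$ in $\bmb$ and, since the generators are square-free, at most
$r-a_i=b_j-d$ in $\bma$. This and the symmetric statement for $u$ give
\begin{equation}\label{e:gap}
\bma v^{d}\mid\ell \qand \bmb u^{d}\mid\ell .
\end{equation}
Hence $w$ and $\bmb$ both divide $\ell/u$, so $\lcm(w,\bmb)$ is a proper
divisor of $\ell$.

By \eqref{e:gap}, $\lcm(\bma,w)=\bma v$ also divides $\ell$. In case (i) it
does so properly, because $d\ge2$. In case (ii), the inequalities
$b_i\le r-2$ and $b_j\ge1$ give $m_jm_k\mid\bmb$ for some $k\ne i$, possibly
equal to $j$. If $\ell$ were equal to $\bma v={m_i}^rv$, then $m_jm_k$ would
divide ${m_i}^rm_j$. The square-free monomial $m_k$ would then divide $m_i$,
which is impossible.
\end{proof}

\begin{theorem}[{\bf Main Theorem}]\label{t:main}
Let $r,q\ge1$, and let $I$ be an ideal of $S$ minimally generated by
square-free monomials $m_1,\dots,m_q$. If $V\subseteq\Nrq$ is any set such
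that the monomials $\bma$ with $\ba\in V$ generate $I^r$, then $\LL_V$
supports a free resolution of $I^r$. In particular, this holds for $\Lrq$ and
for $\Lr(I)$.
\end{theorem}

\begin{proof}
Let $M\in I^r$ be a monomial, and let $W=\{\ba\in V:\bma\mid M\}$, a nonempty
set. By Propositions~\ref{p:BPS} and~\ref{p:contractible}, it is enough to
show that $\LL_W$ is connected.

If it is not, choose $\ba,\bb\in W$ in different components so that
$\ell=\lcm(\bma,\bmb)$ has the least possible degree. Then $\{\ba,\bb\}$ is a
missing edge of $\Lrq$. Take $w$ as in Lemma~\ref{l:exchange}. Since
$w\in I^r$, there is $\bc\in V$ with $\bmc\mid w$, and $\bc\in W$ because
$w\mid\ell\mid M$. Both $\lcm(\bma,\bmc)$ and $\lcm(\bmc,\bmb)$ are proper
divisors of $\ell$. By the choice of $\ba$ and $\bb$, the vertex $\bc$ lies
in the component of $\ba$ and also in that of $\bb$, a contradiction.
\end{proof}

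Even among the sets $V$ that give a minimal generating set,
Theorem~\ref{t:main} allows more choices than Definition~\ref{d:LrI} does.

\begin{example}
Up to the names of the variables, the ideal of~\cite[Example~5.3]{Lr} is
\[
I=(m_1,\dots,m_9)
 =(xyz,\ t_1t_2t_3,\ t_4t_5t_6,\ xzt_1,\ xzt_2,\ xyt_3,\ xyt_4,\
   yzt_5,\ yzt_6).
\]
Take $r=6$, so that $s=3$. The vertices $4\be_1+\be_2+\be_3\notin B$ and
$\be_4+\dots+\be_9\in B$ have the same label $x^4y^4z^4t_1\cdots t_6$. This
is a minimal generator of $I^6$, since all the $m_i$ have the same degree.
Definition~\ref{d:LrI} excludes the first vertex from $\LL^6(I)$. By
Theorem~\ref{t:main}, either vertex may be used to represent this generator,
and the resulting complex supports a free resolution of $I^6$.
\end{example}

\end{document}
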